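\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Hm}{{\cal H}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\grad}{{\rm grad}\,}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\title{\bf Dupin Submanifolds of Riemannian Manifolds Are Taut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a properly embedded $C^2$ submanifold of a complete Riemannian
$n$-manifold. We prove that $M$ is taut if and only if it satisfies the Dupin
condition at its focal points of multiplicity one, and that this happens if and
only if its focal set has $(n-1)$-dimensional Hausdorff measure zero. This
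extends the theorem of Cecil and Ryan on isoparametric hypersurfaces, and the
recent theorem of Wiesendorf that compact $C^\infty$ Dupin submanifolds of
Euclidean space are taut. The equivalence holds below every given length. For an
arbitrary $M$, it therefore determines the exact length at which the energy
functions cease to be perfect. The proof makes no use of analyticity, which
fails in this generality.
\end{abstract}

Cecil and Ryan \cite{CR} proved that compact isoparametric hypersurfaces in a
sphere, and their focal submanifolds, are tight and hence taut. They counted the
critical points of distance functions and compared the result with the Betti
numbers found by M\"unzner \cite{Mu}. It is natural to ask how much of their
hypothesis is needed. Thorbergsson \cite{Th} showed that a compact embedded
hypersurface is taut if its principal curvatures have constant multiplicities
and are constant along their curvature surfaces. The second of these
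requirements is the Dupin condition. Pinkall \cite{Pi} and Miyaoka \cite{Mi}
showed that it is necessary, and Cecil \cite[p.~136]{Ce} asked whether it is
sufficient by itself. Wiesendorf \cite{W2} has recently answered this
affirmatively for compact $C^\infty$ submanifolds of Euclidean space, by first
proving that they are real analytic.

Tautness is defined in every complete Riemannian manifold \cite{GH}, \cite{TT}.
For smooth submanifolds it is equivalent to the Morse--Bott property of all
energy functions, by the work of Ozawa \cite{Oz}, Terng and Thorbergsson
\cite{TT}, and Wiesendorf \cite{W1}. That property is a condition at every focal
point. Where the focal multiplicity is locally constant and at least two, it
holds automatically, by results of Warner \cite{Wa} and Hebda \cite{He}. In
multiplicity one it is the Dupin condition. The difficulty lies at the points
where multiplicities jump, and in a general ambient space there is no analyticity
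to carry information across them.

Our main result (Theorem \ref{main}) is that the condition in multiplicity one
always suffices. The ambient manifold is arbitrary, the submanifold need not be
compact, and it need only be of class $C^2$, the least regularity for which focal
points are defined. An equivalent condition is that the focal set be negligible
in codimension one.

A second result concerns submanifolds which are not taut. The energy functions
remain perfect exactly up to the least focal distance at which the Dupin
condition fails (Corollary \ref{radius}). To our knowledge this is new even for
smooth hypersurfaces of Euclidean space. We close with examples showing that the
hypotheses are needed, and with some questions.

\head{1. Preliminaries.}

\head{1a. Tautness and the Dupin condition.}

Throughout, $N$ is a complete $C^\infty$ Riemannian manifold of dimension
$n\ge2$, and $M$ is an embedded $C^2$ submanifold of positive codimension which
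is closed as a subset of $N$. We fix $R\in(0,\infty]$.

For $v$ in the normal bundle $T^\perp M$, let $\gamma_v$ be the geodesic with
initial velocity $v$, and put $\eta(v)=\gamma_v(1)$. Then $\eta$ is a $C^1$ map
of $n$-manifolds, and it is proper on each set $\{|v|\le r\}$. A {\em fiber} is
a set $\eta^{-1}(p)$. The {\em multiplicity} of $v$ is
$\mu(v)=\dim\ker d\eta_v$. We call $v$ {\em focal} if $\mu(v)>0$ and
{\em simple} if $\mu(v)=1$. Put
\[
F=\{\eta(v): |v|<R,\ \mu(v)>0\},\qquad
F_1=\{\eta(v): |v|<R,\ \mu(v)=1\}.
\]
By Sard's theorem $F$ has volume zero. We write $\Hm^k$ for Hausdorff measure.

Let $E_p$ be the energy $\int_0^1|\omega'|^2$ on the space of $H^1$ paths
$\omega$ from $M$ to $p$. We say that $M$ is {\em taut below $R$} over a field
if, for all $p\notin F$ and $0<r<s<R$, the inclusion
\[
\{E_p<r^2\}\subset\{E_p<s^2\}
\]
is injective on homology with coefficients in that field. For $R=\infty$ this
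says that every non-degenerate $E_p$ is perfect, which is the definition of
tautness in \cite{TT}.

Suppose that $N=\R^n$, or that $N=S^n$ and $r\le\pi$. Replacing longer and longer
final pieces of a path by minimal geodesics deforms $\{E_p<r^2\}$ onto a copy of
$M\cap B_r(p)$, where $B_r(p)$ is the open metric ball. For compact $M$ we thus
recover classical tautness by taking $R=\infty$ in $\R^n$ and $R=\pi$ in $S^n$.
In the latter case it is the same as tightness in $\R^{n+1}$.

We say that $M$ is {\em Dupin below $R$} if every simple focal vector of length
less than $R$ lies on a non-constant path in its fiber. For a hypersurface of
$S^n$, this holds if each simple principal curvature is constant along its lines
of curvature, since the focal point then stays fixed along such a line.

If $M$ is of class $C^3$, the simple focal vectors form a $C^1$ hypersurface
$\Sigma$ of $T^\perp M$. A point of $\Sigma$ at which $\ker d\eta$ is not tangent
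to $\Sigma$ is called a {\em fold}. In this case $M$ is Dupin below $R$ exactly
when there are no folds of length less than $R$. Indeed, if there are none, the
integral curves of $\ker d\eta$ in $\Sigma$ lie in fibers. At a fold, on the
other hand, $\eta|_\Sigma$ is an immersion, while a non-constant path in a fiber
consists of focal vectors. Since folds form an open subset of $\Sigma$, it is
enough to check the condition on a dense subset, as is done in \cite{W2}.

Finally, we call $v$ a {\em Morse--Bott vector} if its fiber is, near $v$, a
$C^1$ submanifold of dimension $\mu(v)$.

\head{1b. Broken geodesics.}

Fix a number $A<R^2$, a compact set of end points $p$, and a sufficiently fine
subdivision $0=t_0<\dots<t_m=1$. Let $X$ be the manifold of those
$x=(x_0,\dots,x_{m-1})\in M\times N^{m-1}$ for which consecutive points of
$x_0,\dots,x_{m-1},p$ are close. For $\tau$ near $1$ put
\[
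f_{p,\tau}(x)=\sum_{l=1}^{m-1}\frac{d(x_{l-1},x_l)^2}{t_l-t_{l-1}}
+\frac{d(x_{m-1},p)^2}{\tau-t_{m-1}} .
\]
This $C^2$ function is the energy of the broken geodesic on $[0,\tau]$ with
vertices $x_0,\dots,x_{m-1},p$. We recall the standard facts about it (see
\cite{Mil}, \cite{Sa}, and \cite[Chapter 8]{MW} for Morse theory of $C^2$
functions).

\begin{theorem}[Index Theorem]\label{index}
Below the level $A$, the sublevel sets of $\tau f_{p,\tau}$ are deformation
retracts of those of $E_p$, compatibly with inclusions. The critical points are
the geodesics $\gamma_v|_{[0,\tau]}$ with $\gamma_v(\tau)=p$. Such a point has
nullity $\mu(\tau v)$ and index
\[
\iota(\tau v)=\sum_{0<t<\tau}\mu(tv).
\]
Its null space consists of the $M$-Jacobi fields vanishing at $\tau$.
\end{theorem}

In particular, the {\em focal times} of $v$, that is, the $t$ with $\mu(tv)>0$,
are discrete. Counted with multiplicity, they depend continuously on $v$.

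\head{1c. The reduced functions at a focal vector.}

Let $v_0$ be a focal vector with $|v_0|^2<A<R^2$. Put $\nu=\mu(v_0)$,
$i=\iota(v_0)$, $\gamma=\gamma_{v_0}$ and $p_0=\gamma(1)$. We make the usual
reduction to the null space \cite{GM}. Choose coordinates $(x^-,y,x^+)$ on $X$,
centered at $\gamma$, in which the Hessian of $f_{p_0,1}$ is block diagonal,
negative definite in $x^-\in\R^i$, zero in $y\in\R^\nu$, and positive definite in
$x^+$.

By the implicit function theorem, there are a product $U=B^-\times B\times B^+$
of small closed balls about $0$ and an open neighborhood $\Ob_0$ of $(p_0,1)$
with the following properties for $(p,\tau)\in\Ob_0$. On $U$ we have
$\tau f_{p,\tau}<A$, and the $x^-$ and $x^+$ blocks of the Hessian remain
definite. For each $y\in B$, the restriction of $f_{p,\tau}$ to
$B^-\times\{y\}\times B^+$ has exactly one critical point $x(y)=x(y;p,\tau)$,
which is interior to this slice and is a $C^1$ function of $(y,p,\tau)$. Put
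\[
g_{p,\tau}(y)=f_{p,\tau}(x(y)).
\]
The first derivatives of $g$ are those of $f$ evaluated at $x(y)$, so $g$ is
$C^2$ in all its variables. The critical points of $f_{p,\tau}$ in $U$ are the
points $x(y)$ with $y$ critical for $g_{p,\tau}$. The nullities agree and the
indices differ by $i$. Hence {\em $v_0$ is a Morse--Bott vector if and only if
$g_0=g_{p_0,1}$ is constant near $0$.}

Let $D_y$ be the $i$-disk obtained from $x(y)$ by letting $x^-$ range over $B^-$.
The maximum of $f_{p,\tau}$ on $D_y$ is $g_{p,\tau}(y)$. Taking $B$ and $\Ob_0$
small relative to $B^-$, we may assume that
\begin{equation}\label{rim}
f_{p,\tau}<\min_B g_{p,\tau}\quad\mbox{on }\partial D_y,\qquad y\in B.
\end{equation}

Let $b(y)=b(y;p,\tau)\in T_pN$ be the final velocity of the broken geodesic
$x(y)$. It is a $C^1$ function, and
\[
\grad_p\, g=2b,\qquad \partial_\tau g=-|b|^2 .
\]
At $(0;p_0,1)$ the derivative $\partial_y b$ is injective. Indeed, $\partial_y x$
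is there the inclusion of the null space, the velocity $b$ is a diffeomorphic
function of $x_{m-1}$, and a Jacobi field vanishing at both $t_{m-1}$ and $1$ is
zero. After shrinking $B$ and $\Ob_0$, we may suppose that $\partial_yb$ is
nearly constant. Then for some $\kappa\in(0,1)$,
\[
\kappa|y-z|^2\le|b(y)-b(z)|^2\le\kappa^{-1}|y-z|^2,\qquad y,z\in B.
\]

We now let the end point move. For a geodesic $\sigma$ with
$(\sigma(\tau),\tau)\in\Ob_0$, put
\[
k_\tau(y)=g_{\sigma(\tau),\tau}(y)-\tau|\sigma'|^2 .
\]
The formulas above give $\partial_\tau k_\tau(y)=-|b(y)-\sigma'(\tau)|^2$.

Say that $\sigma$ is {\em based at} $z\in B$ if
$\sigma'(\tau)=b(z;\sigma(\tau),\tau)$ for one value of $\tau$. Then $\sigma$
prolongs the last segment of $x(z)$, so the differential of
$f_{\sigma(\tau),\tau}$ at that point of $X$ is independent of $\tau$.
Consequently $x(z)$ is independent of $\tau$, and $\sigma'(\tau)=b(z)$ for all
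$\tau$. Thus $k_\tau(z)$ is constant, and
\begin{equation}\label{mono}
\kappa|y-z|^2\le-\partial_\tau k_\tau(y)=|b(y)-b(z)|^2\le\kappa^{-1}|y-z|^2 .
\end{equation}
Exactly one geodesic based at $z$ passes through each $(p,\tau)$. If $z$ is
critical for one $k_\tau$, it is critical for all, and $\sigma$ is the
corresponding normal geodesic. In particular, $\gamma$ is based at $0$.

Choose $\delta>0$ so that, for $|\tau-1|\le\delta$, we have
$(\gamma(\tau),\tau)\in\Ob_0$ and the only focal time of $v_0$ is $1$. By Theorem
\ref{index}, the Hessian of $g_{\gamma(\tau),\tau}$ at $0$ is positive definite
for $1-\delta\le\tau<1$ and negative definite for $1<\tau\le1+\delta$. Shrink $B$
once more, and choose a thin tube
\[
\Ob=\{(p,\tau):|\tau-1|\le\delta,\ d(p,\gamma(\tau))<\varepsilon_0\}.
\]
By continuity we can arrange that every geodesic based at a point of $B$ and
passing through a point of $\Ob$ stays in $\Ob_0$ for $|\tau-1|\le\delta$, and
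satisfies
\begin{equation}\label{ends}
{\rm Hess}\,k_{1-\delta}>0,\qquad {\rm Hess}\,k_{1+\delta}<0\qquad\mbox{on }B.
\end{equation}
Notice that \eqref{mono} and \eqref{ends} are unchanged if $k_\tau$ is replaced
by $-k_{2-\tau}$. We call this substitution {\em reversal}.

\head{2. Focal points and tautness.}

\head{2a. Focal vectors of multiplicity one.}

\begin{lemma}\label{one}
Suppose that $\nu=1$ and that $g_0$ is not constant on $B$. Then
$\Hm^{n-1}(F_1)>0$. Moreover, for some $(p,\tau)\in\Ob_0$, the function
$g_{p,\tau}$ has a degenerate critical point in $\inte B$ at which it attains
neither its maximum nor its minimum.
\end{lemma}

\begin{proof}
Choose $z\in B$ with $g_0(z)\ne g_0(0)$. By reflection and reversal, we may
assume that $z>0$ and $g_0(z)<g_0(0)$. Fix $\tau_1<1$ close to $1$. For all $p$
in a neighborhood $W$ of $\gamma(\tau_1)$, the function $g_{p,\tau_1}$ has a
non-degenerate local minimum $y_1<z$ near $0$, with a larger value than at $z$.
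Its maximum on $[y_1,z]$ is therefore attained at an interior point $y_2$.

Let $\sigma$ be the geodesic based at $z$ with $\sigma(\tau_1)=p$. The derivative
$k_{\tau_1}'$ vanishes at $y_1$ and $y_2$ and is positive somewhere between them.
For $y<z$,
\[
\partial_\tau k_\tau'(y)=-2\langle b(y)-b(z),\partial_yb(y)\rangle>0,
\]
because $\partial_yb$ is nearly constant. So $k_\tau'$ is negative at $y_1$ and
$y_2$ for $\tau<\tau_1$. By \eqref{ends}, $k_{1-\delta}'$ is then negative on all
of $[y_1,y_2]$. Hence for some $\tau\in(1-\delta,\tau_1)$ the maximum of
$k_\tau'$ on $[y_1,y_2]$ is zero, and it is attained at an interior point $y_*$.
This is a degenerate critical point, and
$k_\tau(y_1)>k_\tau(y_*)>k_\tau(y_2)$. This proves the second assertion.

It also shows that $\sigma(\tau)\in F_1$. Thus the open set $W$ lies in the image
of $(F_1\times\R)\cap\Ob_0$ under the $C^1$ map
\[
(q,\tau)\mapsto\exp_q\big((\tau_1-\tau)\,b(z;q,\tau)\big).
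\]
If $\Hm^{n-1}(F_1)$ were zero, then $\Hm^n(F_1\times\R)$ would be zero, which is
impossible.
\end{proof}

\begin{proposition}\label{simple}
Suppose that $\Hm^{n-1}(F_1)=0$, or that $M$ is taut below $R$ over some field.
Then every simple focal vector of length less than $R$ is Morse--Bott.
\end{proposition}

\begin{proof}
The first case is immediate from Lemma \ref{one}. The second is a case of
Ozawa's theorem \cite{Oz}, \cite{TT}, which we need in the present generality.

If the conclusion fails, take the degenerate critical point given by Lemma
\ref{one}. Move the end point slightly backward along the corresponding normal
geodesic, and then perturb it off $F$. By Theorem \ref{index} we obtain
$(p,\tau)\in\Ob_0$, with $p\notin F$, such that $g=g_{p,\tau}$ has a
non-degenerate local minimum $y_1$ and $g(z)<g(y_1)=c$ for some $z\in B$.

Write $X^a=\{f_{p,\tau}<a\}$. For small $\varepsilon>0$, the disk $D_{y_1}$
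represents a non-zero class in $H_i(X^{c+\varepsilon},X^{c-\varepsilon})$, since
it is a descending disk of a non-degenerate critical point of index $i$. By
\eqref{rim}, the disks $D_y$, with $y$ between $y_1$ and $z$, give a homotopy of
pairs from $D_{y_1}$ to $D_z\subset X^{c-\varepsilon}$. So the class vanishes in
$H_i(X^{A/\tau},X^{c-\varepsilon})$. By tautness, however, these two relative
groups are the quotients of $H_i(X^{c+\varepsilon})\subset H_i(X^{A/\tau})$ by
the same subgroup $H_i(X^{c-\varepsilon})$. The map between them is therefore
injective, a contradiction.
\end{proof}

The next result extends the familiar fact that lines of curvature of a Dupin
hypersurface are circles. The continuation argument is of the kind used by Ferus
\cite{Fe} for nullity foliations.

\begin{proposition}\label{circle}
Suppose that every simple focal vector of length less than $R$ is Morse--Bott.
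Then the component of the fiber through such a vector is a closed $C^1$ curve
consisting of simple focal vectors.
\end{proposition}

\begin{proof}
The map $v\mapsto\gamma_v'(1)$ identifies $T^\perp M$ with a closed $C^1$
submanifold $\Lambda$ of $TN$, and it turns $\eta$ into the bundle projection.
Let $v_0$ be simple, with $|v_0|<R$, and let $\Sigma$ be the set of focal vectors
near $v_0$. Each nearby ray has exactly one focal time near $1$, so $\Sigma$ is a
topological $(n-1)$-manifold.

We first describe $\Sigma$. By hypothesis, the degenerate critical points of
$g_{p,1}$ form an open and closed subset of $\inte B$. Hence $\Sigma$ is
parametrized by $\inte B\times P$, where $P$ is the set of $p$ near $p_0$ for
which $g_{p,1}$ is constant. Choose distinct $y_1,y_2,y_3\in B$. The vectors
$b(y_l;p_0,1)$ are distinct and all have length $|v_0|$, so they are affinely
independent. The equations
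\[
g_{p,1}(y_1)=g_{p,1}(y_2)=g_{p,1}(y_3)
\]
therefore define a $C^2$ submanifold $P'\supset P$ of codimension two near $p_0$.
By invariance of domain, $\inte B\times P$ is open in $\inte B\times P'$. So
$P=P'$ near $p_0$.

Let $\varphi(p)$ be the constant value of $g_{p,1}$, a $C^2$ function on $P$.
Since $\grad_p\,g=2b$, the set $\Sigma\subset\Lambda$ is contained in
\[
S=\{b\in T_pN:\ p\in P,\ \ 2b^\top=\grad\varphi(p),\ \ |b|^2=\varphi(p)\},
\]
where $b^\top$ is the component tangent to $P$. The set $\Gamma=S\cap T_{p_0}N$
contains an arc, so it is a circle of positive radius and is disjoint from
$T_{p_0}P$. Thus, over a neighborhood of $p_0$, $S$ is a $C^1$ circle bundle over
$P$. By invariance of domain again, $\Sigma$ is open in $S$.

Let $J$ be the set of points of $\Gamma$ having a neighborhood in $S$ which lies
in $\Lambda$. It is open and non-empty. Let $b_*\in\overline J$. Then
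$b_*\in\Lambda$, and $T_{b_*}S\subset T_{b_*}\Lambda$ by continuity. The
projection maps $T_{b_*}S$ onto $T_{p_0}P$ and annihilates the tangent to
$\Gamma$. It maps the radial vector of $T^\perp M$ to $b_*\notin T_{p_0}P$. Hence
$b_*$ is a simple focal vector, of length $|v_0|$.

The description above now applies at $b_*$ and gives $P_*$, $\varphi_*$ and
$S_*$. Near a point of $J$ close to $b_*$, the manifold $S$ consists of focal
vectors and so lies in $S_*$. Projecting to $N$, we see that $(P,\varphi)$ and
$(P_*,\varphi_*)$ have the same germ at $p_0$. Thus $S=S_*$ near $\Gamma$, and
$b_*\in J$. It follows that $J=\Gamma$, and $\Gamma$ is the required curve.
\end{proof}

\head{2b. Focal vectors of higher multiplicity.}

In this subsection we assume that every simple focal vector of length less than
$R$ is Morse--Bott, and we use the notation of 1c for a focal vector $v_0$ of any
multiplicity. The circles of Proposition \ref{circle} will prevent a component of
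a sublevel set from merging with another before it reaches $\partial B$.

\begin{lemma}\label{well}
Let $k=\pm g_{p,\tau}+{\rm const}$, where $(p,\tau)\in\Ob$, $|\tau-1|<\delta$ and
$p\notin F$. Let $\Omega$ be a component of $\{y\in B:k(y)<c\}$ which does not
meet $\partial B$. Then $\overline\Omega\cap\inte B$ is open in $\{k\le c\}$.
\end{lemma}

\begin{proof}
By reversal we may take the plus sign. Let $z\in\overline\Omega\cap\inte B$. We
may assume that $k(z)=c$, and $z$ is then not a local minimum. If $z$ is a
regular point, or a critical point of index at least two, the set $\{k<c\}$ is
locally connected and dense in $\{k\le c\}$ near $z$, and the claim follows. If
$z$ has index one, $\{k<c\}$ has two local components at $z$, and we must show
that both lie in $\Omega$.

Let $\sigma$ be the geodesic based at $z$ through $(p,\tau)$, and normalize $k$
so that $k=k_\tau$. By \eqref{ends} and Theorem \ref{index}, this normal geodesic
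has exactly one focal time $\tau'\in(1-\delta,\tau)$, and it is simple. By
Proposition \ref{circle}, $x(z)$ lies on a closed $C^1$ curve of critical points
of $f_{\sigma(\tau'),\tau'}$. As long as this curve stays in $U$, it has the form
$x(y)$ with $y$ tracing a regular curve of critical points of $k_{\tau'}$. It can
leave $U$ only when $y$ reaches $\partial B$. Along this curve
$k_{\tau'}(y)=k_{\tau'}(z)=c$, so \eqref{mono} gives
\[
k(y)\le c-\kappa(\tau-\tau')|y-z|^2 .
\]
The two branches issuing from $z$ therefore enter the two different local
components of $\{k<c\}$. One of them enters $\Omega$. By the same inequality it
remains in $\Omega$, and so away from $\partial B$, until it returns to $z$. It
returns along the other branch, which therefore lies in $\Omega$ too.
\end{proof}

For a function $k$ on $B$ and $y_0\in B$, define the {\em escape level}
$e(k,y_0)$ to be the infimum of $\max k\circ\omega$ over paths $\omega$ in $B$
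from $y_0$ to $\partial B$.

\begin{lemma}\label{bottom}
Let $k=\pm g_{p,\tau}+{\rm const}$, where $(p,\tau)\in\Ob$ and $|\tau-1|<\delta$,
and let $y_0\in\inte B$ be a non-degenerate local minimum of $k$. If $y$ is
joined to $y_0$ by a path on which $k<e(k,y_0)$, then $k(y)\ge k(y_0)$.
\end{lemma}

\begin{proof}
A counterexample persists under small changes of $p$, so assume that $p\notin F$
and $k(y)<k(y_0)$. Let $c$ be the infimum of $\max k\circ\omega$ over paths from
$y_0$ to $y$. Then $k(y_0)<c<e(k,y_0)$. Let $\Omega$ be the component of
$\{k<c\}$ containing $y_0$. Its closure misses $\partial B$, so by Lemma
\ref{well} it is open and closed in the compact set $\{k\le c\}$. For small
$\varepsilon>0$, no path in $\{k<c+\varepsilon\}$ can then join
$\overline\Omega$ to the rest of $\{k\le c\}$. Hence $y\in\overline\Omega$. Since
$k(y)<c$, we have $y\in\Omega$, contrary to the definition of $c$.
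\end{proof}

To use Lemma \ref{bottom} we need a lower bound for the escape level. We obtain
it by differentiating that level in a monotone family of functions, an idea taken
from Struwe's monotonicity trick \cite{St}.

\begin{proposition}\label{all}
If every simple focal vector of length less than $R$ is Morse--Bott, then so is
every focal vector of length less than $R$.
\end{proposition}

\begin{proof}
Let $\rho$ be the radius of $B$, and put $\theta=\kappa\rho^2/4$. For a geodesic
$\sigma$ based at $0$ and close to $\gamma$, and for $0\le s<\delta$, put
\[
h_s=k_{1-s}-k_{1-s}(0),\qquad e(s)=e(h_s,0).
\]
By \eqref{mono},
\begin{equation}\label{rate}
\kappa|y|^2\le\partial_sh_s(y)\le\kappa^{-1}|y|^2 .
\end{equation}
In particular $e$ is non-decreasing.

\medskip\noindent
{\em Step 1. If $e(s)>0$ and $\sigma(1-s)\notin F$, then
$e(s+\lambda)\ge e(s)+\theta\lambda$ for all small $\lambda>0$.}

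Put $c=e(s)$, and let $\Omega$ be the component of $\{h_s<c\}$ containing $0$. It
misses $\partial B$. Let $B_1$ be the closed ball of radius $3\rho/4$. By Lemma
\ref{well}, the disjoint sets
\[
\overline\Omega\cap B_1\quad\mbox{and}\quad
(\{h_s\le c\}\setminus\overline\Omega)\cap B_1
\]
are compact. Choose disjoint open neighborhoods $V_1$ and $V_2$ of them. For
small $\lambda$, the set $\{h_s\le c+\theta\lambda\}\cap B_1$ lies in
$V_1\cup V_2$.

Suppose that a path from $0$ to $\partial B$ lies in
$\{h_{s+\lambda}<c+\theta\lambda\}$. By \eqref{rate}, on this path we have
$h_s<c+\theta\lambda$ everywhere, and $h_s<c$ wherever $|y|\ge\rho/2$. Thus
membership in $V_1$ is locally constant along the path where $|y|<3\rho/4$, and
membership in $\Omega$ is locally constant where $|y|>\rho/2$. On the overlap the
two conditions agree. Since the path starts in $V_1$, it ends in $\Omega$. This
contradicts $\Omega\cap\partial B=\emptyset$.

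\medskip\noindent
{\em Step 2. For $\sigma=\gamma$ we have $e(s)\ge\theta s$.}

Fix $0<s_1<s$. For $\sigma=\gamma$, the point $0$ is a strict local minimum of
$h_{s_1}$, so $e(s_1)>0$. The same inequality holds for all nearby $\sigma$. The
graphs of the geodesics based at $0$ form a $C^1$ foliation, and $F$ has volume
zero. By Fubini's theorem, there are such $\sigma$ arbitrarily close to $\gamma$
with $\sigma(\tau)\notin F$ for almost all $\tau$. For these, Step 1 gives
$e'\ge\theta$ almost everywhere on $[s_1,s]$. Since $e$ is monotone,
$e(s)\ge\theta(s-s_1)$. Now let $\sigma\to\gamma$, and then $s_1\to0$.

\medskip\noindent
{\em Step 3. The function $g_0$ is constant near $0$.}

Take $\sigma=\gamma$, so that $h_0=g_0-g_0(0)$. For $r>0$ put
\[
m_+=\max_{|y|\le r}h_0,\qquad m_-=\max_{|y|\le r}(-h_0).
\]
Both are non-negative. Fix $r$ so small that $\kappa^{-1}r^2\le\theta/4$ and
$m_\pm<\theta\delta/2$. Let $2m_+/\theta<s<\delta$. On the ball $|y|\le r$,
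\eqref{rate} and Step 2 give
\[
h_s\le m_++\theta s/4<\theta s\le e(s).
\]
By Lemma \ref{bottom}, $h_s\ge0$ on this ball, and then $h_0\ge-\theta s/4$ there
by \eqref{rate}. Letting $s$ decrease to $2m_+/\theta$, we obtain
\[
m_-\le\tfrac12\, m_+ .
\]
By reversal, the same three steps give $m_+\le\frac12m_-$. Hence $m_+=m_-=0$.
\end{proof}

\head{2c. Cycles and the main theorem.}

For smooth $M$ and $R=\infty$, the next result is due to Wiesendorf \cite{W1},
who extended the constructions of Bott and Samelson \cite{BS} and Thorbergsson
\cite{Th}. The spaces $K(v)$ below and the use of sheaf cohomology are his. We
give a proof because we need the statement for $C^2$ submanifolds and for finite
$R$.

\begin{proposition}\label{cycles}
If every focal vector of length less than $R$ is Morse--Bott, then $M$ is taut
below $R$ over $\Z_2$.
\end{proposition}

\begin{proof}
We use \v Cech cohomology with $\Z_2$ coefficients. Below the length $R$, each
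component of a fiber is a compact manifold. The length, $\mu$ and $\iota$ are
constant on it, since it is a critical manifold along which the Hessian has
constant nullity.

Let $v$ be non-focal, with $|v|<R$ and $\iota(v)=j$. Let $K(v)$ be the set of
paths $\omega:[0,1]\to N$ for which there are $0=s_0<\dots<s_q=1$ and normal
vectors $v_1,\dots,v_q=v$ such that
\begin{itemize}
\item $\omega=\gamma_{v_l}$ on $[s_{l-1},s_l]$, and
\item $s_lv_l$ and $s_lv_{l+1}$ lie in the same component of a fiber, for $l<q$.
\end{itemize}
Every such path has energy $a=|v|^2$. Going backward, each genuine break occurs
at a focal time and lowers the index, so there are at most $j$ breaks. The space
$K(v)$ is compact in the uniform topology. To see this, pass to a subsequence for
which the $s_l$, the $v_l$ and the components in question converge. A Hausdorff
limit of connected subsets of fibers is a connected subset of a fiber, and when
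several $s_l$ merge, the corresponding limits form a connected chain.

Put $f=f_{\eta(v),1}$ and $X_a=\{f\le a\}$. Evaluation at the times $t_l$ defines
a map $\ev:K(v)\to X_a$. Its image contains only one critical point of level $a$,
namely $x=\ev(\gamma_v)$, and this point has only one preimage.

The group $H^j(X_a,X_a\setminus x)$ is $\Z_2$. Its generator may be described in
a chart centered at $x$. Take any linear map $\Phi$ onto $\R^j$ such that the
Hessian is positive definite on $\ker\Phi$. Then $x$ is an isolated zero of
$\Phi$ on $X_a$, and the pull-back of the generator of $H^j(\R^j,\R^j\setminus0)$
is non-zero, as one sees on a descending disk. Let $\alpha(v)\in H^j(K(v))$ be
the image of this generator. It is unchanged when the subdivision is refined,
because forgetting vertices is a map of the pairs $(X_a,X_a\setminus x)$ which
has a right inverse. We claim that
\begin{equation}\label{claim}
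H^q(K(v))=0\ \mbox{ for }q>j,\qquad H^j(K(v))\cong\Z_2,\qquad\alpha(v)\ne0 .
\end{equation}

We use induction on $j$. If $j=0$, then $K(v)$ is a point. Otherwise let $t<1$ be
the last focal time of $v$, and let $C$ be the set of $w$ such that $tw$ lies in
the component of the fiber through $tv$. This is a compact connected manifold of
dimension $\nu=\mu(tv)$. Put $i=j-\nu$. By compactness, there is $s<t$ such that
no $w\in C$ has a focal time in $[s,t)$. Each $\omega\in K(v)$ agrees on $[s,t]$
with $\gamma_w$ for a unique $w=\pi(\omega)\in C$. The map $\pi:K(v)\to C$ is
continuous, and restriction to $[0,s]$ identifies $\pi^{-1}(w)$ with $K(sw)$,
where $\iota(sw)=i$.

Choose a subdivision containing $s$. Write points of $X$ as $(x',x'')$, where
$x'$ comprises the vertices before time $s$. Let $\omega_w$ be the path which
follows $\gamma_w$ until time $t$ and $\gamma_v$ afterward, and put
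$x_w=(x_w',x_w'')=\ev(\omega_w)$. On $\pi^{-1}(w)$ we have $x''=x''_w$. Up to a
positive factor and a constant, $f(\cdot,x_w'')$ is the function of 1b for the
end point $\eta(sw)$. It has a non-degenerate critical point of index $i$ at
$x_w'$.

Fix $w_0\in C$ and a chart around $x'_{w_0}$, and split the coordinate space into
negative and positive subspaces $V^-\oplus V^+$ for the Hessian there. For $w$ in
a small disk $O$ about $w_0$, and $\omega\in\pi^{-1}(w)$ near $\omega_w$, let
$\Psi(\omega)$ be the $V^-$ component of $x'(\omega)-x_w'$. Then $\Psi$ vanishes
only on the section $w\mapsto\omega_w$. It defines a class in
$H^i(\pi^{-1}(O))$ whose restriction to each $\pi^{-1}(w)$ is $\alpha(sw)$. By
the induction hypothesis, the $i$-th Leray sheaf of $\pi$ has stalks $\Z_2$, and
the higher ones vanish. We have just found nowhere zero local sections of the
$i$-th sheaf, so it is constant. The Leray spectral sequence
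\cite[Chapter IV]{Br} now gives
\[
H^q(K(v))=0\ \mbox{ for }q>j,\qquad H^j(K(v))\cong H^\nu(C)\cong\Z_2 .
\]
Take $w_0=v$. By the multiplicative structure of the spectral sequence, the
generator is the class defined by the isolated zero $\gamma_v$ of the map
$(\Psi,\chi\circ\pi)$, where $\chi$ is any chart on $C$ centered at $v$.

It remains to identify this class with $\alpha(v)$. Work in a product chart
centered at $x=x_v$. Since $sv$ is not focal, $w\mapsto\gamma_w(s)$ is an
immersion near $v$. So the points $x_w+\xi$, with $w$ near $v$ and $\xi\in V^-$
small, form a $C^1$ disk of dimension $j$. Its tangent space is $V^-\oplus L$,
where $L$ is tangent to $\{x_w\}$. The disk lies in $X_a$, so the Hessian of $f$
is negative semidefinite on $V^-\oplus L$. Extend $V^+$ to a maximal positive
subspace. This is a complement of $V^-\oplus L$, and we take for $\Phi$ the
projection along it. For $\omega$ near $\gamma_v$ and $w=\pi(\omega)$,
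\[
\Phi(\ev(\omega))=\big(\Psi(\omega)+\zeta(w),\ \chi(w)\big),
\]
where $\zeta(w)\in V^-$ and $\chi(w)\in L$ are the components of $\Phi(x_w)$.
Here $\chi$ is a chart centered at $v$, and $\zeta(v)=0$. Scaling $\zeta$ to zero
is a homotopy with no zero other than $\gamma_v$. This proves \eqref{claim}.

Finally, let $p\notin F$, let $a<R^2$ be a critical value of $f_{p,1}$, and let
$Z$ be the finite set of critical points at that level. Each of the corresponding
spaces $K(v)$ detects the local class of its own critical point and avoids the
other points of $Z$. So $H^*(X_a,X_a\setminus Z)\to H^*(X_a)$ is injective, and
$H^*(X_a)\to H^*(X_a\setminus Z)$ is surjective. By Morse theory, this says that
no homology class is killed in passing the level $a$.
\end{proof}

The main result follows by assembling these propositions.

\begin{theorem}\label{main}
Let $M$ be a properly embedded $C^2$ submanifold of a complete Riemannian
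manifold $N$ of dimension $n$, and let $0<R\le\infty$. The following are
equivalent.

\smallskip\noindent
(a) $M$ is taut below $R$ over $\Z_2$.\\
(b) $M$ is taut below $R$ over some field.\\
(c) $M$ is Dupin below $R$.\\
(d) $\Hm^{n-1}(F_1)=0$.\\
(e) $\Hm^{n-1}(F)=0$.\\
(f) Every focal vector of length less than $R$ is Morse--Bott.
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (e) implies (d). By Proposition \ref{simple}, (b)
implies (c). By Propositions \ref{simple} and \ref{all}, (d) implies (f). By
Proposition \ref{cycles}, (f) implies (a).

It remains to show that (c) implies (d) and that (f) implies (e). Let $Q$ be a
compact set of focal vectors. It meets each ray in a discrete set, so
$\Hm^n(Q)=0$. Eilenberg's inequality \cite[2.10.25]{Fed}, applied to the
Lipschitz map $\eta|_Q$, gives
\[
\int^*_N\Hm^1\big(Q\cap\eta^{-1}(p)\big)\,d\Hm^{n-1}(p)
\le{\rm const}\cdot\Hm^n(Q)=0 .
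\]
A non-constant path in a fiber consists of focal vectors, and its image has
positive $\Hm^1$ measure. Exhausting the focal vectors by compact sets, we see
that $\Hm^{n-1}$-almost no fiber contains such a path. Both implications follow.
\end{proof}

\noindent
{\bf Remark:} For smooth $M$ and $R=\infty$, the equivalence of (a), (b) and (f)
is in \cite{TT} and \cite{W1}. The essential new step is the passage from (c) or
(d) to (f), which was known for $C^\infty$ submanifolds of Euclidean space
\cite{W2}.

\head{3. Consequences and examples.}

Taking $N=S^n$ and $R=\pi$, we return to the setting of \cite{CR}.

\begin{corollary}\label{sphere}
A compact $C^2$ submanifold $M\subset S^n\subset\R^{n+1}$ is tight if and only if
its focal set has $\Hm^{n-1}$ measure zero. In particular, a compact $C^2$
hypersurface of $S^n$ is tight if each simple principal curvature is constant
along its lines of curvature.
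\end{corollary}

Since (c) is vacuous when there are no simple focal vectors, we also have

\begin{corollary}
A properly embedded $C^2$ submanifold of a complete Riemannian manifold which has
no focal point of multiplicity one is taut.
\end{corollary}

Letting $R$ vary gives a statement about submanifolds which need not be Dupin.

\begin{corollary}\label{radius}
Let $M$ be a properly embedded $C^3$ submanifold of a complete Riemannian
manifold, and let $r_0\in[0,\infty]$ be the infimum of the lengths of its folds.
Then $M$ is taut below $R$ if and only if $R\le r_0$.
\end{corollary}

For a hypersurface of $\R^n$, the number $r_0$ is the infimum of $1/|\lambda(x)|$
over the simple principal curvatures $\lambda(x)$ whose derivative at $x$ in
their own principal direction is not zero. Thus, for generic $p$, no
$\Z_2$-homology class of $M\cap B_r(p)$ is killed as $r$ increases to $r_0$. No
larger number has this property.

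\bigskip\noindent
{\bf Example 1:} Let $M\subset S^n$ be a compact isoparametric hypersurface with
$g$ distinct principal curvatures, or one of its two focal submanifolds. In
either case the focal set lies in the union of the two focal submanifolds
\cite{Mu}, and these have codimension at least two. So Corollary \ref{sphere}
gives both parts of the theorem of Cecil and Ryan. No Betti numbers enter the
argument. Instead, the counts of $2g$ and $g$ critical points in \cite{CR} now
determine the sums of the $\Z_2$-Betti numbers.

\bigskip\noindent
{\bf Example 2:} Let $M_1$ be a properly embedded hypersurface of hyperbolic
space $H^k$ with principal curvatures in $[-1,1]$. It has no focal points, and it
can be chosen of class $C^2$ but not $C^3$. Let $M_2\subset S^l$ be a compact
taut submanifold with focal set $F'$. The focal set of $M_1\times M_2$ in
$H^k\times S^l$ is $H^k\times F'$, so (e) holds and the product is taut. Thus
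even in a symmetric space, Dupin submanifolds need not be analytic.

\head{4. The hypotheses, and some questions.}

Embeddedness cannot be dropped from Theorem \ref{main}. A doubly covered circle
in the plane is Dupin, but its non-degenerate distance functions have four
critical points. Nor can $M$ fail to be closed, as an open arc of a circle shows.

The class $C^2$ cannot be replaced by $C^{1,1}$, with the Dupin condition imposed
where it makes sense. Let $M\subset\R^3$ be the set of points at distance $1$
from a long segment. This $C^{1,1}$ sphere consists of a cylinder and two
hemispheres, and its focal set is the segment. A ball of radius slightly greater
than $1$ about the midpoint meets $M$ in an annulus, whose first homology is
killed in $M$.

We have not settled the following.

\bigskip\noindent
{\bf Questions:}

\medskip\noindent
1. Is every compact taut $C^2$ submanifold of a sphere analytic? For $C^\infty$
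submanifolds this is known \cite{Chi}, \cite{W2}. Example 2 shows that the
ambient space matters.

\medskip\noindent
2. Theorem \ref{main} may be cut off at any length. May it also be cut off at any
index? That is, if there are no folds $v$ with $\iota(v)\le k$, are the
inclusions of sublevel sets injective on homology in degrees at most $k$?

\medskip\noindent
3. If all non-degenerate height functions on a compact submanifold of a sphere
have the same number of critical points, must it be tight? By Theorem \ref{main},
a smooth counterexample would have folds, and their effects on the count would
have to cancel.

\end{document}
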